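\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\mo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oS}{\overline S}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
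\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}

\title[Approximation by rational curves]{$p$-adic approximation by rational curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to each node of a degenerating curve on a K3 surface a point of the formal Brauer group. These points satisfy a conservation law and give canonical coordinates on spaces of curves. They allow us to control the position of the rational curves obtained by lifting from characteristic $p$. As an application, we show that on every K3 surface over a number field with geometric Picard group generated by a class of degree two, the rational curves are somewhere dense over every sufficiently large $p$-adic field, for almost all $p$. A single rational curve can be made to pass arbitrarily close to any number of points, moving in an open set.
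\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a K3 surface over a number field $F$, and $\oS$ its base change to $\overline F$. The surface $\oS$ contains infinitely many rational curves. Bogomolov, Hassett and Tschinkel \cite{BHT} proved this when $\Pic(\oS)$ is generated by a class of degree two, by lifting reducible curves from characteristic $p$. Li and Liedtke \cite{LL} extended their method to odd Picard rank, and Chen, Gounelas and Liedtke \cite{CGL} settled the remaining cases.

These theorems do not say where the curves lie. Bogomolov has suggested that they might pass through every algebraic point (Conjecture~\ref{conj:bog}). For the complex topology, Chen and Lewis \cite{CL} proved that rational curves are dense on K3 surfaces outside a countable union of nowhere dense subsets of moduli. They use the density of elliptic surfaces in the moduli space, whereas $p$-adically the locus where the Picard rank jumps is nowhere dense \cite{MP}. The $p$-adic density theorems for rational points in \cite{Pan,KNS} concern Kummer surfaces and use the group law. We know of no earlier $p$-adic density statement for rational curves in Picard rank one.

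\begin{theo}\label{theo:main}
Let $S$ be a K3 surface over a number field $F$. Assume that $\Pic(\oS)$ is generated by a class of degree two or, more generally, that $\Pic(\oS)$ has odd rank and $\oS$ contains an ample nodal rational curve. Then for all but finitely many primes $\fp$ of $F$ there is a finite unramified extension $K/F_{\fp}$ with the following property.

For every finite extension $L/K$ and every $r\ge1$ there is a nonempty open set $U\subset S(L)^r$ such that, for all $(P_1,\ldots,P_r)\in U$ and all $n\ge1$, some irreducible rational curve on $\oS$ contains points $Q_1,\ldots,Q_r\in S(\overline K)$ with
$$Q_j\equiv P_j \pmod{\fp^n},\qquad j=1,\ldots,r.$$
\end{theo}

The congruences refer to a smooth model of $S$. The rational curves are rigid and countable in number, so they meet $S(L)$ in a set of measure zero. On $U$ they nevertheless interpolate points to any finite precision, as they would on a rationally connected variety.

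As in \cite{BHT}, we start with a divisor class $\gamma$ on the reduction, no multiple of which lifts. We use the obstruction to lifting it, which is a point $z$ of infinite order in the formal Brauer group $G$. To each node of a deformed curve we attach a point of $G$, its \emph{flux}. The fluxes leaving a component add up to the obstruction to lifting its class. For totally degenerate immersed curves of genus $g$, they identify the deformation space with $G^g$ (Theorem~\ref{theo:coord}).

Take such a deformation whose fluxes are multiples of $z$. Cut a large ball out of the universal cover of its special fiber, and close it off with rational curves whose obstructions absorb the flux through the boundary. The result lifts to a curve of genus zero, and the influence of the boundary decays geometrically towards the center. Since $\Z z$ is dense in $\Z_pz$, the rational curves accumulate on families of curves parametrized by $\Z_p^g$, with $g$ as large as we like (Theorem~\ref{theo:approx}).

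Trees built from many copies of a nodal curve appear in \cite{BL}, and as rigidifiers in \cite{LL}. Unrolling the dual graph is taken from Mumford's uniformization \cite{Mum}. The conservation law can be viewed as a nonlinear form of Bloch's semiregularity map \cite{Bloch}.

Theorem~\ref{theo:main} falls short of Bogomolov's conjecture, and also of density in all of $S(L)$. Our open sets lie near one rational curve, and they depend on $L$ and $r$.

\section{Questions and examples}

Rational curves are always geometrically integral. The following statement is recorded in \cite{BT} and studied further in \cite{BM}.

\begin{conj}[Bogomolov]\label{conj:bog}
Every algebraic point of a K3 surface over a number field lies on a rational curve.
\end{conj}

One might try to refute this by finding a $p$-adic open set that the rational curves avoid.

\begin{ques}\label{ques:local}
Is every point of $S(\overline{F_\fp})$ a $\fp$-adic limit of points on rational curves?
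\end{ques}

\begin{rema}
At a prime of good reduction, a positive answer implies that every closed point of the reduction lies on a rational curve, as is true for Kummer surfaces \cite{BT}. The part of Question~\ref{ques:local} that concerns lifting is therefore what happens above a given rational curve of the reduction. This is the part we address.
\end{rema}

We check that the first hypothesis of Theorem~\ref{theo:main} implies the second.

\begin{prop}\label{prop:two}
If $\Pic(\oS)=\Z H$ with $H$ ample and $H^2=2$, then $|H|$ contains at least $180$ nodal rational curves.
\end{prop}
\begin{proof}
The surface is a double plane branched along a smooth sextic. No line meets the sextic with all multiplicities even, since its preimage would be reducible. The dual curve has degree $30$ and genus $10$, so its $\delta$-invariants add up to $\binom{29}{2}-10=396$. A line with points of tangency of multiplicities $m_1,\ldots,m_l\ge2$ gives a point of the dual curve with
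$$\delta=\sum_i\binom{m_i-1}{2}+\sum_{i<j}(m_i-1)(m_j-1),$$
and accounts for $w=\sum(m_i-2)$ of the $72$ flexes. The cases with $\delta>0$ are
$$\begin{array}{c|cccccc}
(m_i)&(2,2)&(3)&(4)&(5)&(3,2)&(3,3)\\ \hline
\delta&1&1&3&6&3&6\\
w&0&1&2&3&1&2
\end{array}$$
Outside the first column, $\delta\le3w$. Thus at least $396-216=180$ lines have type $(2,2)$. The preimage of each is a rational curve with two nodes.
\end{proof}

\begin{exam}
In every degree, the polarized K3 surfaces $(S,H)$ with a nodal rational curve in $|H|$ contain a dense Zariski open subset of moduli \cite{Chen}. Theorem~\ref{theo:main} applies to all $\overline\Q$-points of this subset with odd Picard rank. Those of rank one are Zariski dense \cite{MP}.
\end{exam}

\section{Background on the formal Brauer group}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\mo$, uniformizer $\pi$ and residue field $k$. Let $\cS\ra\Spec\mo$ be a smooth projective K3 surface with special fiber $S_0$. The letter $A$ denotes an Artinian local $\mo$-algebra with maximal ideal $\fm$ and residue field $k$. An ideal $J\subset\fm$ is \emph{small} if $\fm J=0$.

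Write $\cU_A=1+\fm\cO_{\cS_A}$ and
$$G(A)=H^2(S_0,\cU_A).$$
The sheaf $\cU_A$ is a successive extension of copies of $\cO_{S_0}$, and $H^1(\cO_{S_0})=H^3(\cO_{S_0})=0$. For small $J$ we therefore have an exact sequence
\begin{equation}\label{eqn:G}
0\ra J\otimes H^2(\cO_{S_0})\ra G(A)\ra G(A/J)\ra0.
\end{equation}
By Schlessinger's criterion, $G$ is a smooth one-dimensional formal group over $\mo$. It is the formal Brauer group of Artin and Mazur \cite{AM}. We put $G(\mo)=\varprojlim G(\mo/\pi^n)$, a $\Z_p$-module.

The sequence $1\ra\cU_A\ra\cO_{\cS_A}^*\ra\cO_{S_0}^*\ra1$ gives a homomorphism $\ob:\Pic(S_0)\ra G(A)$, whose kernel consists of the classes that lift to $\cS_A$. In the limit we obtain
$$\ob:\Pic(S_0)\ra G(\mo).$$
By Grothendieck's existence theorem, its kernel is the image of $\Pic(\cS)$.

We need to localize this obstruction. For $P\in S_0(k)$, let $V_P$ be the punctured spectrum of $\widehat\cO_{\cS_A,P}$. On the reduction of $V_P$, line bundles are trivial and units extend across $P$. Hence
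$$\Pic(V_P)=H^1(V_P,\cU_A)=H^2_P(S_0,\cU_A),$$
where the second equality follows by d\'evissage from the corresponding one for $\cO_{S_0}$. Forgetting the support gives a homomorphism
$$\res_P:\Pic(V_P)\ra G(A).$$

\begin{lemm}\label{lemm:res}
Let $\Sigma\subset S_0(k)$ be finite, $\cL$ a line bundle on $\cS_A\setminus\Sigma$, and $\cL_0\in\Pic(S_0)$ the extension of its reduction. With a suitable sign convention for $\res$,
$$\ob(\cL_0)=\sum_{P\in\Sigma}\res_P(\cL).$$
\end{lemm}
\begin{proof}
The local lifts of $\cL_0$ form a $\cU_A$-gerbe with class $\ob(\cL_0)$. The bundle $\cL$ trivializes this gerbe away from $\Sigma$, and so lifts its class to $H^2_\Sigma(S_0,\cU_A)$. The component at $P$ is the difference on $V_P$ between $\cL$ and a lift defined at $P$. The latter is a trivial bundle.
\end{proof}

Choose coordinates $\widehat\cO_{\cS,P}=\mo[[x,y]]$. A Laurent series $Y\in\fm((x))$ defines a divisor on $V_P$, with equation $y-Y$ where $x\ne0$ and equation $1$ where $y\ne0$. Let $\langle Y\rangle\in G(A)$ be the residue of its class.

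\begin{lemm}\label{lemm:pole}
If $Y\in\fm[[x]]$ then $\langle Y\rangle=0$. If $J$ is small and $\epsilon\in x^{-1}J[[x]]$, then for any $Y\in\fm((x))$ we have $\langle Y+\epsilon\rangle=\langle Y\rangle$ if and only if $\epsilon$ has no pole.
\end{lemm}
\begin{proof}
In the first case the divisor is principal. In the second, the ratio of the two transition functions is $1-\epsilon/y$. If $\epsilon$ has polar part $e/x$, the two classes differ by $\pm e\otimes[1/xy]\in J\otimes H^2_P(\cO_{S_0})$. Under Serre duality, $[1/xy]$ is the functional that evaluates a two-form at $P$. Its image in $H^2(\cO_{S_0})$ is thus nonzero, and we conclude by (\ref{eqn:G}).
\end{proof}

\section{Flux and deformations of stable maps}

A \emph{configuration} is a morphism $f_0:C_0\ra S_0$ from a connected projective nodal curve such that
\begin{itemize}
\item the nodes of $C_0$ and their branches are defined over $k$;
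\item each component has normalization $\bP^1_k$ and maps birationally onto its image.
\end{itemize}
Different components may have the same image. Components are the vertices $v$ of the dual graph, and branches at nodes are its half-edges $h$. We write $\bar h$ for the branch opposite to $h$, $v^\circ$ for $v$ with the nodes removed, and $[v]\in\Pic(S_0)$ for the class of $f_0(v)$. Put $\beta=\sum_v[v]$, and let $g$ be the arithmetic genus of $C_0$.

A configuration has no infinitesimal automorphisms. Its deformations $f:C\ra\cS_A$ are prorepresented by a complete local $\mo$-algebra $\cR_{f_0}$, with formal spectrum $\Def(f_0)$. Deformations over complete local rings are algebraizable, since $f_0$ is finite and $\cS$ is projective.

If $Z$ is an $A$-flat curve with reduced special fiber, finite over an open subset of $\cS_A$, then the direct image of $\cO_Z$ locally has a two-term free resolution. The determinant of this resolution defines a relative Cartier divisor, the \emph{image divisor}. Its formation is additive in disjoint unions, and commutes with completion and with change of $A$.

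\begin{lemm}\label{lemm:dim}
If $\beta$ lifts to $\cS$ and $p\nmid\beta^2$, then $\dim\cR_{f_0}\ge g+1$.
\end{lemm}
\begin{proof}
This is the dimension count of \cite[\S6]{BHT}. The universal deformation ring of $S_0$ over $\mo$ is a power series ring in $20$ variables. Since $p\nmid\beta^2$, the class $c_1(\beta)\in H^1(\Omega^1_{S_0})$ is nonzero, and the locus where $\beta$ lifts is smooth over $\mo$ of relative dimension $19$ \cite{Del}. Stable maps of genus $g$ have expected dimension $g-1$. The deformation ring of the pair $(S_0,f_0)$ therefore has dimension at least $21+g-1$. The image divisor lifts $\beta$, so this ring lies over the smooth locus above. Within that locus $\cS$ is defined by $19$ equations.
\end{proof}

Let $f:C\ra\cS_A$ be a deformation of $f_0$, and $c$ a node with image $P$. Since $A$ is Artinian, the punctured spectrum of $\widehat\cO_{C,c}$ has two connected components, one for each branch $h$. Each has an image divisor $D_h$ on $V_P$. The \emph{flux} of $h$ is
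$$\Phi(h)=\res_P\,\cO(D_h)\in G(A).$$
It is compatible with change of $A$ and with extension of $k$.

\begin{prop}\label{prop:conserve}
For every half-edge $h$ and every vertex $v$,
\begin{equation}\label{eqn:conserve}
\Phi(\bar h)=-\Phi(h),\qquad \sum_{h\text{ at }v}\Phi(h)=\ob([v]).
\end{equation}
\end{prop}
\begin{proof}
The divisor $D_h+D_{\bar h}$ extends across $P$, as the image divisor of $\Spec\widehat\cO_{C,c}$. It is therefore principal.

Let $\Sigma$ be the set of images of the nodes on $v$. The open subscheme of $C$ supported on $v\setminus f_0^{-1}(\Sigma)$ is finite over $\cS_A\setminus\Sigma$, and its image divisor lifts the class $[v]$ there. On $V_P$, for $P\in\Sigma$, this divisor is the sum of the $D_h$ for the half-edges at $v$ over $P$, and of the image divisors of the germs of $C$ at the points of $v^\circ$ over $P$. The latter are principal. Now apply Lemma~\ref{lemm:res}.
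\end{proof}

Call a node \emph{transversal} if $f_0$ is unramified there. For a half-edge $h$ at such a node, fix coordinates $\widehat\cO_{\cS,P}=\mo[[x,y]]$ in which $h$ is the $x$-axis and $\bar h$ the $y$-axis of $S_0$. For $\bar h$ we use the same coordinates, interchanged.

\begin{lemm}\label{lemm:neck}
At a transversal node, the completed germ of $f$ is a closed embedding with a unique equation of the form
$$(x-b(y))(y-a(x))=q,\qquad a\in\fm[[x]],\ b\in\fm[[y]],\ q\in\fm.$$
We have $\Phi(h)=\langle Y\rangle$, where $Y\in\fm((x))$ satisfies
\begin{equation}\label{eqn:Y}
Y=a(x)+\frac{q}{x-b(Y)}.
\end{equation}
Moreover, $\Phi(h)=0$ if and only if $q=0$.
\end{lemm}
\begin{proof}
The germ is a flat quotient of $A[[x,y]]$ lifting $k[[x,y]]/(xy)$. For small $J$, its lifts from $A/J$ to $A$ form a torsor under $J\otimes k[[x,y]]/(xy)$. Changing $(a,b,q)$ by $(\delta a,\delta b,\delta q)$, with coefficients in $J$, changes the equation by $-(x\,\delta a+y\,\delta b+\delta q)$. This runs exactly once through that module, so the first claim follows by induction on the length of $A$.

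Inverting $x$ in the germ gives $A((x))$, and $Y$ is the image of $y$. If $q=0$ then $Y=a$ and $\Phi(h)=0$. Conversely, suppose $\Phi(h)=0$. By induction on the length, $q$ lies in a small ideal. Then $Y=a+q/x$, and $q=0$ by Lemma~\ref{lemm:pole}.
\end{proof}

We write $a_h,b_h,q_h,Y_h$ for these data. Thus $b_h=a_{\bar h}$.

If $f_0$ is unramified along a component $v$, the normal bundle $\cN_v$ of its normalization $\bP^1\ra S_0$ is $\cO_{\bP^1}(-2)$. Recall that two deformations of an unramified map that agree modulo a small ideal $J$ differ by a section of its normal bundle tensored with $J$ (see \cite[\S4]{BHT}).

\begin{theo}\label{theo:coord}
Let $f_0$ be an unramified configuration of genus $g$, such that $\beta$ lifts to $\cS$ and $p\nmid\beta^2$. Then the flux is an isomorphism from $\Def(f_0)$ to the formal scheme of solutions of \textup{(\ref{eqn:conserve})}. In particular, $\Def(f_0)\simeq G^g$.
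\end{theo}
\begin{proof}
Since $\sum_v\ob([v])=0$, a solution may be prescribed freely on the $g$ edges outside a spanning tree, and is then determined. So the solutions form a copy of $G^g$.

Consider a deformation over $k[\varepsilon]$ with zero flux. By Lemma~\ref{lemm:neck} every $q_h$ vanishes, and every $Y_h$ is regular. The corresponding normal field on $v^\circ$ extends to a section of $\cN_v$, and is therefore zero. The normal sheaf of $f_0$ is invertible and $C_0$ is reduced, so the deformation is trivial. Hence $\Def(f_0)\ra G^g$ is injective on tangent spaces, and $\cR_{f_0}$ is a quotient of $\mo[[t_1,\ldots,t_g]]$. By Lemma~\ref{lemm:dim}, the two are equal.
\end{proof}

The next lemma is the source of all our congruences. Let $v$ and $v'$ be components of two configurations, both unramified along these components. We say that they have the \emph{same star} if their normalizations are identified as curves over $S_0$, so that the half-edges correspond and opposite branches have the same images. We then use the same coordinates at corresponding nodes.

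\begin{lemm}\label{lemm:contract}
Let $v,v'$ have the same star, let $f,f'$ be deformations of the two configurations over $A$, and let $I\subseteq A$ be an ideal. Suppose that for every half-edge $h$ at $v$,
$$\Phi(h)=\Phi'(h),\qquad \Phi(h)\mapsto0\in G(A/\pi A),\qquad b_h\equiv b'_h \pmod I.$$
Then, modulo $\pi I$, the two induced deformations of $v^\circ\ra S_0$ are isomorphic, and $a_h=a'_h$ and $q_h=q_h'$ for all $h$ at $v$.
\end{lemm}
\begin{proof}
We may assume $\pi I=0$. Lemma~\ref{lemm:neck} gives $q_h,q'_h\in\pi A$, so these elements annihilate $I$. By induction on the length, we may assume the conclusion modulo a small ideal $J$. The two deformations of $v^\circ$ then differ by a section $\epsilon\in H^0(v^\circ,\cN_v)\otimes J$, whose expansion at $h$ is $(Y'_h-Y_h)\,\partial/\partial y$.

Drop the subscript $h$. Since $q'$ annihilates $I+J$, and $q'-q\in J$, we have
$$\frac{q'}{x-b'(Y')}=\frac{q'}{x-b(Y)}=\frac{q}{x-b(Y)}+\frac{q'-q}{x}.$$
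By (\ref{eqn:Y}),
$$Y'-Y=(a'-a)+\frac{q'-q}{x}.$$
The fluxes agree, so Lemma~\ref{lemm:pole} gives $q'=q$. Thus $\epsilon$ is a global section of $\cO_{\bP^1}(-2)\otimes J$. It vanishes, and $a'=a$.
\end{proof}

\section{Reductions of K3 surfaces}

The construction in the next section requires the following of $\cS/\mo$.
\begin{enumerate}
\item[(A)] There are an ample class $H\in\Pic(\cS)$ with $p\nmid H^2$, and a nodal rational curve $R_0\subset S_0$ of class $H$. The normalization of $R_0$ is $\bP^1_k$, and two of its nodes have all branches defined over $k$.
\item[(B)] There are a class $\gamma\in\Pic(S_0)$ such that $z=\ob(\gamma)$ has infinite order, and an integer $n_0$ such that $n_0H\pm\gamma$ are effective.
\item[(C)] The surface $\oS_0=S_0\times_k\overline k$ contains only finitely many rational curves of $H$-degree at most $(2n_0+1)H^2$.
\end{enumerate}
Condition (C) is automatic unless $\oS_0$ is uniruled. Supersingular reductions can be uniruled \cite{Sh,Zou}, and we treat them by choosing $\gamma$ small. The following use of Tate's theorem on genus change is known; see \cite{IIL} for finer results.

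\begin{lemm}\label{lemm:tate}
Let $p$ be odd. A linear system on $\oS_0$ of arithmetic genus less than $(p-1)/2$ contains only finitely many rational curves.
\end{lemm}
\begin{proof}
Otherwise it contains an integral curve $T$ whose general member is a rational curve. The normalization of the generic member is a regular curve over $\overline k(T)$, of genus less than $(p-1)/2$. Over the algebraic closure its function field has genus zero, and the drop in genus is a multiple of $(p-1)/2$ \cite{Tate}. So it has genus zero already, and the total space of the family is birationally ruled.

A nonzero tangent vector to $T$ gives a section of the line bundle that does not vanish identically on the corresponding member. Hence the total space is generically \'etale over $\oS_0$. Pulling back the two-form gives a nonzero regular two-form on a smooth projective ruled surface, which is impossible.
\end{proof}

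\begin{prop}\label{prop:primes}
Let $S$ be as in Theorem~\ref{theo:main}. For all but finitely many $\fp$, conditions \textup{(A)}, \textup{(B)} and \textup{(C)} hold over a finite unramified extension $K$ of $F_\fp$.
\end{prop}
\begin{proof}
By hypothesis or by Proposition~\ref{prop:two}, there is an ample nodal rational curve $R\subset\oS$. Let $H$ be its class. It has $H^2/2+1\ge2$ nodes. Spreading out $S$, $R$ and its normalization gives (A) for almost all $\fp$, over an unramified extension. Put $\Lambda=\Pic(\oS)$ and $N=\Pic(\oS_0)\supset\Lambda$. We may assume that $p\nmid2\disc\Lambda$, and that $N$ is defined over $k$.

By the Tate conjecture, known for K3 surfaces in odd characteristic \cite{Mad}, $N$ has even rank (see \cite[\S5]{BHT}). Thus the negative definite lattice $M=\Lambda^\perp\subset N$ is nonzero. Let $\gamma\in M$ be a shortest nonzero vector. No multiple of $\gamma$ lifts, so $\ob(\gamma)$ has infinite order. Take $n_0=\lceil|\gamma^2|^{1/2}\rceil$. The classes $n_0H\pm\gamma$ have positive square and positive degree, so they are effective. This gives (B).

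It remains to prove (C) when $\oS_0$ is uniruled. Then $N$ has rank $22$ \cite{Sh}, and $N^\vee/N\simeq(\Z/p)^{2\sigma}$ for some $\sigma$ \cite{Artin}. The rank $s$ of $M$ is odd and at most $21$. Since $N\otimes\Z_p=(\Lambda\oplus M)\otimes\Z_p$ with $\Lambda\otimes\Z_p$ unimodular, we have $2\sigma\le s$, and hence $2\sigma\le s-1$. Therefore
$$|\disc M|\le|\disc\Lambda|\,|\disc N|\le|\disc\Lambda|\,p^{s-1}.$$
Minkowski's theorem gives $|\gamma^2|=O(p^{20/21})$, with a constant depending only on $S$. By the Hodge index theorem, a curve of degree at most $(2n_0+1)H^2$ has self-intersection at most $(2n_0+1)^2H^2=O(p^{20/21})$. Integral curves of bounded degree lie in finitely many linear systems, so Lemma~\ref{lemm:tate} gives (C) once $p$ is large.
\end{proof}

\section{Approximation in mixed characteristic}

Assume (A), (B) and (C). Normalize all nodes of $R_0$ except the two chosen ones. The resulting curve is a $\bP^1$ with four \emph{marked points} glued in pairs, and its dual graph is a bouquet of two loops.

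Let $\Gamma$ be a connected covering of this bouquet, of finite degree $m$ prime to $p$. Gluing copies of $\bP^1$ according to $\Gamma$ gives an unramified configuration $C_\Gamma\ra S_0$, of class $mH$ and genus $g=m+1$. All of its components have class $H$, and $\ob(H)=0$. We view elements of $H_1(\Gamma,\Z)$ as antisymmetric functions on half-edges with sum zero at each vertex. Theorem~\ref{theo:coord} then identifies the deformation space with $H_1(\Gamma,\Z)\otimes G$. For $c\in H_1(\Gamma,\Z_p)$, let
$$f_c:\cC_c\ra\cS$$
be the deformation over $\mo$ with flux $\Phi(h)=c(h)z$.

Fix a component $v$ of $C_\Gamma$ and a point $s\in v^\circ(k)$. Choose formal coordinates $x,y$ on $\cS$ at the image of $s$, such that the branch through $s$ is the $x$-axis of $S_0$. The germ of $f_c$ at $s$ is a graph
$$y=Y_c(x),\qquad Y_c\in\pi\mo[[x]].$$

\begin{theo}\label{theo:approx}
For every $c\in H_1(\Gamma,\Z_p)$ and $n\ge1$, there are a finite extension $\mo'$ of $\mo$ and a series $Y\in\mo'[[x]]$ with
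$$Y\equiv Y_c\pmod{\pi^n},$$
such that the points $(x,Y(x))$ with $x\in\overline K$, $|x|<1$, all lie on one rational curve of $\cS_{\overline K}$.
\end{theo}
\begin{proof}
The series $Y_c$ modulo $\pi^n$ depends only on the flux in $G(\mo/\pi^n)$, which is a finite $p$-group. We may therefore assume $c\in H_1(\Gamma,\Z)$. We may also replace $K$ by a finite unramified extension.

Every nonzero effective class on $\oS_0$ is represented by a sum of rational curves, by the theorem of Bogomolov and Mumford \cite[Thm.~1.1]{LL}. Choose such divisors in $|n_0H\pm\gamma|$, and delete any components equal to $R_0$. We obtain divisors $D^\pm$ with
$$\ob(D^\pm)=\pm z,\qquad [D^+]+[D^-]\in\Z H.$$
Each component $D$ of $D^\pm$ meets the ample curve $R_0$. Fix a point on the normalization of $D$ and a point $e_D$ on the normalization of $R_0$ with the same image. After enlarging $k$, all these curves and points are defined over $k$.

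\medskip
\noindent\emph{Step 1: the tree.}
Let $\widetilde\Gamma$ be the universal cover of $\Gamma$, a four-valent tree. Choose a vertex $\tilde v$ over $v$, and pull $c$ back to $\widetilde\Gamma$. Call a vertex \emph{inner} if its distance from $\tilde v$ is less than $n$. Let $E$ be the set of half-edges leading from an inner vertex to one that is not inner. Then $\sum_{h\in E}c(h)=0$.

Let $\tau$ be the ball of radius $n'\gg n$ about $\tilde v$, and glue copies of $\bP^1$ according to $\tau$. Each leaf is attached through one of its four marked points. For $n'$ large, there are as many leaves of each of the four kinds as we like beyond each $h\in E$.

For $h\in E$, consider the divisor $c(h)D^-$ if $c(h)\ge0$, and $-c(h)D^+$ otherwise. For each of its components $D$, counted with multiplicity, choose a different leaf beyond $h$ that is not attached through $e_D$. Glue the normalization of $D$ to this leaf at $e_D$. The divisors $D^+$ and $D^-$ are used equally often, so the total class is a multiple $lH$. If $p\mid l$, remove one unused leaf.

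We obtain a configuration $f_0:T\ra S_0$ of genus zero, whose class $\beta$ lifts to $\cS$ and satisfies $p\nmid\beta^2$. For any deformation of $f_0$, summing (\ref{eqn:conserve}) over the components beyond a half-edge $h$ gives
$$\Phi(h)=-\sum_{w\text{ beyond }h}\ob([w]).$$
For $h\in E$ this is $c(h)z$, by construction. Since $c$ has sum zero at each vertex, it follows that
\begin{equation}\label{eqn:match}
\Phi(h)=c(h)z\quad\text{for every half-edge $h$ at an inner vertex.}
\end{equation}

\medskip
\noindent\emph{Step 2: lifting.}
We claim that $\cR_{f_0}/\pi$ is Artinian. If not, it has a quotient which is a one-dimensional domain. Over this domain the surface is constant, so $\ob$ vanishes. As $T$ is a tree, all fluxes vanish. By Lemma~\ref{lemm:neck}, the nodes coming from edges of $\tau$ persist. Normalizing the base, we get a nontrivial deformation of $f_0$ over $\overline k[[u]]$, which splits along these nodes into pieces of degree at most $(2n_0+1)H^2$.

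By (C), each component of the geometric generic fiber maps onto a rational curve defined over $\overline k$. The image cycle of each piece is therefore constant, equal to $R_0$ or to $R_0+D$. In the second case the generic fiber of the piece is reducible, so its node persists as well. Every component now maps birationally onto a constant curve, and so is the constant family of normalizations. Each node lies over a constant point of the finite set $R_0\cap D$, or over a node of $R_0$, and is therefore constant. The deformation is trivial, a contradiction.

Thus $\cR_{f_0}$ is finite over $\mo$. By Lemma~\ref{lemm:dim} it has a quotient $B$ which is a domain, finite and flat over $\mo$. Let $f$ be the corresponding deformation. Let $\mo'$ be the normalization of $B$, and let $y=Y(x)\in B[[x]]$ be the germ of $f$ at the point $s$ of $\tilde v$.

The generic fiber of the source of $f$ is a nodal curve of genus zero, and no component is contracted. After any finite extension $\mo''$ of $\mo'$, the completed local ring at $s$ is the domain $\mo''[[x]]$. So all points specializing to $s$ lie on a single geometric component. Its image is a rational curve containing all the points $(x,Y(x))$.

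\medskip
\noindent\emph{Step 3: comparison.}
Work over $A=B/\pi^nB$. Every inner vertex $w$ has the same star as its image in $\Gamma$. By (\ref{eqn:match}), $f$ and $f_c$ have the same fluxes there, and these vanish modulo $\pi$. Say that $f$ and $f_c$ \emph{agree at $w$ modulo $\pi^i$} if the deformations of $w^\circ$, and the series $a_h$ for $h$ at $w$, agree modulo $\pi^i$.

We show that for $1\le i\le n$ they agree modulo $\pi^i$ at all vertices within distance $n-i$ of $\tilde v$. For $i=1$, apply Lemma~\ref{lemm:contract} with $I=A$. Suppose the assertion holds for $i<n$, and let $w$ be within distance $n-i-1$. The series $b_h=a_{\bar h}$, for $h$ at $w$, belong to the neighbors of $w$, so they agree modulo $\pi^i$. Lemma~\ref{lemm:contract} with $I=\pi^iA$ completes the induction. Taking $i=n$ gives $Y\equiv Y_c\pmod{\pi^n}$.
\end{proof}

\begin{rema}
Nothing is assumed about the singularities of $D^\pm$, or about how they meet $R_0$. Their only lasting effect on the center of the tree is through their classes. Conversely, by (\ref{eqn:conserve}), every flux of a configuration of genus zero lies in $\ob(\Pic(S_0))$. So the method cannot reach curves whose fluxes lie outside the closure of this group.
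\end{rema}

\section{Proof of the Main Theorem}

Theorem~\ref{theo:approx} provides parameters in $\Z_p$ only, while we have to move points with coordinates in $L$. We compensate by taking the genus large. Let $\fm_L$ be the maximal ideal of the ring of integers of $L$.

\begin{lemm}\label{lemm:span}
Let $\phi_1,\ldots,\phi_g\in L[[x]]$ be linearly independent series with bounded coefficients, where $g\ge r[L:\Q_p]$. Then there are $x_1,\ldots,x_r\in\fm_L$ such that the $g$ vectors $(\phi_i(x_1),\ldots,\phi_i(x_r))$ span $L^r$ over $\Q_p$.
\end{lemm}
\begin{proof}
Let $\sigma$ run over the $\Q_p$-embeddings $L\ra\overline\Q_p$, and introduce variables $X_{j\sigma}$. Consider the matrix with entries $\phi_i^\sigma(X_{j\sigma})$, with rows indexed by $i$ and columns by $(j,\sigma)$. We need its columns to be independent when $X_{j\sigma}=\sigma(x_j)$.

For each $\sigma$ the series $\phi_i^\sigma$ are independent over $\overline\Q_p$, so the values of any one column span $\overline\Q_p^{\,g}$. The columns involve different variables. Choosing their values one at a time, we see that some maximal minor is a nonzero convergent power series.

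Let $(e_l)$ be a basis of $L$ over $\Q_p$. The substitution $X_{j\sigma}=\sum_l\sigma(e_l)\xi_{jl}$ is an invertible linear change of variables. It turns the minor into a nonzero convergent series in the $\xi_{jl}$, which cannot vanish at all small $\Q_p$-points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $\fp$ and $K$ as in Proposition~\ref{prop:primes}, with $p\ge5$, so that $v^\circ$ has a $k$-point $s$. Given $L$ and $r$, choose $\Gamma$ with $g\ge r[L:\Q_p]$. Identify $H_1(\Gamma,\Z_p)$ with $\Z_p^g$.

Over $\Def(C_\Gamma\ra S_0)\simeq G^g$, the germ at $s$ is given by a series $\mathbf Y\in\mo[[x,t_1,\ldots,t_g]]$. Put $\lambda=\log_G(z)$, which is nonzero by (B). For $c$ near zero,
$$Y_c(x)=\mathbf Y\bigl(x,\exp_G(c_1\lambda),\ldots,\exp_G(c_g\lambda)\bigr),$$
and this is analytic in $(x,c)$. Orient the two loops of the bouquet, and let $c^0$ assign the same large power of $p$ to each oriented edge of $\Gamma$.

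We claim that the series
$$\phi_i=\frac{\partial Y_c}{\partial c_i}\Big|_{c=c^0},\qquad i=1,\ldots,g,$$
which have bounded coefficients, are linearly independent over $K$, and hence over $L$. All fluxes of $f_{c^0}$ are nonzero, so by Lemma~\ref{lemm:neck} every node is smoothed. Thus $\cC_{c^0}$ is flat with smooth connected generic fiber, and is integral. The map $f_{c^0}$ is unramified, with invertible normal sheaf $\cN$. By Theorem~\ref{theo:coord} and the theorem on formal functions, the tangent module of $G^g$ along the $\mo$-point $c^0z$ is $H^0(\cC_{c^0},\cN)$. The vectors $\partial/\partial c_i$ form a basis of $H^0(\cC_{c^0},\cN)\otimes K$, and the $\phi_i$ are their expansions at $s$. A nonzero section of a line bundle on an integral Noetherian scheme is nonzero in every completed stalk. This proves the claim.

Consider the map of $\Q_p$-analytic manifolds
$$(c,x_1,\ldots,x_r)\longmapsto\bigl((x_1,Y_c(x_1)),\ldots,(x_r,Y_c(x_r))\bigr)\in S(L)^r,$$
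defined for $c\in\Z_p^g$ near $c^0$ and $x_j\in\fm_L$. By Lemma~\ref{lemm:span}, it is a submersion at some point with $c=c^0$. Its image therefore contains a nonempty open set $U$. By Theorem~\ref{theo:approx}, each tuple in the image is congruent, modulo any power of $\pi$, to a tuple on a single rational curve. Rational curves on a K3 surface in characteristic zero do not move, so this curve is defined over $\overline F$.
\end{proof}

Over $\Q_p$ the open set can be made explicit, and the result takes the form of Hensel's lemma. Let $R\subset\oS$ be an ample nodal rational curve.

\begin{coro}
Let $S$ be as in Theorem~\ref{theo:main}. After a finite extension of $F$, the following holds for a density one set of primes $\fp$, all with $F_\fp=\Q_p$. There is a largest integer $a\ge1$ such that every line bundle on $S_0$ lifts modulo $p^a$. Every point of $S(\Q_p)$ which reduces to a smooth point of $R_0$, and is congruent modulo $p^a$ to a point of $R(\Q_p)$, is a limit of points on rational curves.
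\end{coro}
\begin{proof}
Extend $F$ so that $R$, the branches at its nodes, and $\Pic(\oS)$ are defined over $F$. Extend it further so that the Galois action on $\Pic(\oS)^\perp\subset H^2(\oS,\Q_\ell(1))$ has determinant one, and so that the ordinary primes have density one \cite{BZ}. Let $\fp$ be a large ordinary prime of degree one. Then (A) holds, and $\oS_0$ is not uniruled.

An element of a special orthogonal group in odd dimension has eigenvalue $1$. By the Tate conjecture, $\Pic(S_0)$ has larger rank than $\Pic(\oS)$, so $a$ exists. Choose $\gamma$ that does not lift modulo $p^{a+1}$. Since $p$ is odd, $\log_G$ identifies $G(\Z_p)$ with $p\Z_p$ and preserves valuations. Thus (B) and (C) hold, and $\Z_pz$ consists of the points of $G$ with coordinate in $p^a\Z_p$.

Take for $\Gamma$ the bouquet itself, and for $s$ the reduction of the given point. The deformation with zero flux is the one given by $R$, so $R$ has local equation $y=\mathbf Y(x,0,0)$. Modulo $p$, the vector $\partial/\partial t_1$ is a nonzero section of $\cN_v=\cO_{\bP^1}(-2)$ with simple poles at two marked points and no other poles. It has no zeros, so $\partial\mathbf Y/\partial t_1$ is a unit. For each $x\in p\Z_p$, the map $t_1\mapsto\mathbf Y(x,t_1,0)$ therefore sends $p^a\Z_p$ onto $\mathbf Y(x,0,0)+p^a\Z_p$. Now apply Theorem~\ref{theo:approx}.
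\end{proof}

\end{document}
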